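\documentclass[11pt,centertags]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal rotation of spectral subspaces]{The optimal rotation bound
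for spectral subspaces with equally spaced spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47A15, 47A55; Secondary 47A62, 47B15}

\begin{abstract}
Let the spectrum of a self-adjoint operator lie in an arithmetic progression
with step $d$, with arbitrary multiplicities, and split it into the even and
the odd terms. We prove that an off-diagonal perturbation $V$ with
$\|V\|<\sqrt3d/2$ rotates the corresponding spectral subspaces by at most
$\pi\|V\|/(2d)$. The range of $\|V\|$ is the largest possible, and the bound
is attained at every point of it. For these spectra this proves a conjecture
of Kostrykin, Makarov, and Motovilov in a sharp quantitative form. We also
show that, on the same range, first-order perturbation theory locates the
perturbed subspace to within the optimal angle $\pi/4$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $A$ be a self-adjoint, possibly unbounded, operator on a separable complex
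Hilbert space $\fH$. Suppose that its spectrum is the union of two sets
$\sigma$ and $\Sigma$ at distance at least $d>0$, and put $P=\EE_A(\sigma)$.
Let $V$ be a bounded self-adjoint operator which is \emph{off-diagonal}, that
is, $PVP=P^\perp VP^\perp=0$, and let $B=A+V$. Kostrykin, Makarov, and
Motovilov \cite{KMM} found the optimal condition
\begin{equation}\label{threshold}
\|V\|<\frac{\sqrt3}{2}\,d
\end{equation}
for the gaps between $\sigma$ and $\Sigma$ to stay open (see
\cite[Proposition 2.5.22]{Tretter} for unbounded $A$). Under this condition
$P$ turns into the projection $Q=\EE_B(\cO_{d/2}(\sigma))$, and the rotation of
the spectral subspace is measured by the maximal angle
\begin{equation*}
\theta=\arcsin\|P-Q\|.
\end{equation*}
Two questions arise.

\begin{itemize}
\item[(i)] Does \eqref{threshold} imply that $\theta<\pi/2$?
\item[(ii)] What is the best bound on $\theta$ in terms of $\|V\|/d$?
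\end{itemize}

A positive answer to (i) was conjectured in \cite{KMM}. Both questions are
settled if $\sigma$ and $\Sigma$ are separated by one gap, by the
$\tan2\Theta$ theorem of Davis and Kahan \cite{DK}, or by two gaps, by the a
priori $\tan\Theta$ theorem \cite{MoSe}, \cite{AM}. For sets that interlace
many times, the inequality $\theta<\pi/2$ was obtained for $\|V\|<cd$ with
$c=0.503\ldots$ in \cite{KMM}, with $c=0.675\ldots$ by Makarov and Seelmann
\cite{MaSe}, and with $c=0.694\ldots$ by Seelmann \cite{Seelmann}. To our
knowledge the last constant is the best one in print.

In this paper we answer both questions, on the whole range \eqref{threshold},
in the case
\begin{equation}\label{lattice}
\sigma\subset\lambda_0+2d\bbZ,\qquad \Sigma\subset\lambda_0+d(2\bbZ+1),
\qquad\lambda_0\in\bbR .
\end{equation}
There is no restriction on the number of gaps or on the multiplicities of the
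eigenvalues. This case contains the tightest interlacing that the distance $d$
permits. It contains the example of \cite{KMM} which shows that
\eqref{threshold} is optimal. It is also the worst case of the linearized
problem, the Sylvester equation, for which the best constant is $\pi/2$ (see
\cite{BDM}, \cite{McEachin}). A harmonic oscillator $-\Delta+|x|^2$ in any
dimension, perturbed by a bounded odd potential, is of this type. So is the
Floquet operator $-i\,d/dt+V(t)$ of a drive that changes sign after half a
period.

\medskip

\textbf{Main results.} The principal result is the following bound. Its second
part allows the eigenvalues to spread into thin bands.

\begin{introtheorem}\label{thm1}
Let $V$ be a bounded self-adjoint off-diagonal perturbation.

(i) If \eqref{threshold} and \eqref{lattice} hold, then
\begin{equation}\label{main}
\theta\le\frac{\pi}{2}\,\frac{\|V\|}{d}.
\end{equation}
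In particular, $\theta<\sqrt3\pi/4<78^\circ$.

(ii) For every $c<\sqrt3/2$ there are $\eps_0>0$ and $C>0$ with the following
property. If $0\le\eps\le\eps_0$, $\|V\|\le cd$,
\begin{equation*}
\sigma\subset\cU_{\eps d}(\lambda_0+2d\bbZ),\quad\text{and}\quad
\Sigma\subset\cU_{\eps d}\bigl(\lambda_0+d(2\bbZ+1)\bigr),
\end{equation*}
then
\begin{equation*}
\arcsin\bigl\|P-\EE_B\bigl(\cO_{d/2}(\lambda_0+2d\bbZ)\bigr)\bigr\|
\le(1+C\eps^2)\,\frac{\pi}{2}\,\frac{\|V\|}{d}.
\end{equation*}
\end{introtheorem}

Part (i) cannot be improved. Equality occurs in \eqref{main} for every
admissible value of $\|V\|$, and it is approached by finite matrices (Example
\ref{ex:sharp}). For $\|V\|=\sqrt3d/2$ one may have $Q=0$ (Example
\ref{ex:closing}). If $\sigma$ and $\Sigma$ fill the bands in part (ii), then
$\dist(\sigma,\Sigma)=(1-2\eps)d$. Hence for small $\eps$ the bound
\eqref{main} holds for these continuous spectra too, with the actual distance
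in place of $d$.

The proof rests on a second result, which needs less than off-diagonality.
Assume \eqref{lattice}, let $E_n=\EE_A(\{\lambda_0+nd\})$, and let $P_1$ be the
first-order approximation to $Q$ given by perturbation theory. This is the
bounded self-adjoint operator with the block matrix
\begin{equation}\label{P1}
P_1=P+\sum_{m\ \mathrm{even}}\ \sum_{n\ \mathrm{odd}}
\frac{E_mVE_n+E_nVE_m}{(m-n)d}.
\end{equation}
We round it to the projection $Q_1=\EE_{P_1}\bigl((1/2,\infty)\bigr)$.

\begin{introtheorem}\label{thm2}
Assume \eqref{lattice}. Let $V$ be a bounded self-adjoint operator which
satisfies \eqref{threshold} and $E_nVE_n=0$ for all $n\in\bbZ$. Then

(i) the points $\lambda_0+(n+1/2)d$, $n\in\bbZ$, lie in the resolvent set of
$B$, and $\spec(B)\subset\cO_{d/2}(\spec(A))$;

(ii) the maximal angle between $\Ran Q$ and $\Ran Q_1$ is less than $\pi/4$,
and
\begin{equation*}
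\theta<\frac\pi4+\frac12\arctan\frac{\pi\|V\|}{d}<80^\circ .
\end{equation*}
\end{introtheorem}

The bound $\pi/4$ on the angle between $\Ran Q$ and $\Ran Q_1$ is optimal even
for off-diagonal $4\times4$ matrices (Example \ref{ex:quarter}).

Our proofs use that $e^{i\pi(A-\lambda_0)/d}$ is equal, or close, to
$P-P^\perp$. We have not been able to remove this assumption. Whether
\eqref{main} holds on the whole range \eqref{threshold} for arbitrary $\sigma$
and $\Sigma$ is not decided here.

We work in the interaction picture, as in the Fourier method of \cite{BDM}. We
describe the rotation by the generator $\Psi$ of the direct rotation of Davis
\cite{Davis}, and we pass from accretivity to angle bounds in the spirit of
\cite{MoSe}. Monotonicity arguments for Riccati differential equations are
classical (see \cite{Reid}). The usual monotone quantity,
$\tan(\beta-\Psi)$ with $|\beta|\le\theta$, becomes singular as soon as
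$\theta\ge\pi/4$. The two ingredients that take us past this point are an
inequality for the first Dyson approximation (Lemma \ref{dyson}) and a
corrected tangent that has no singularities (Lemmas \ref{invertible} and
\ref{monotone}).

We use the following notation. The spectral measure of a self-adjoint operator
$T$ is $\EE_T$, and $P^\perp=I-P$. The open and the closed $r$-neighborhoods of
a set $\Delta\subset\bbR$ are $\cO_r(\Delta)$ and $\cU_r(\Delta)$. For bounded
$T$ we put $\re T=(T+T^*)/2$. A scalar stands for the corresponding multiple of
$I$, and an \emph{involution} is a self-adjoint unitary operator. Derivatives
and integrals of operator functions are taken in the strong sense. After a
shift and a scaling we may, and do, assume that $\lambda_0=0$ and $d=1$.

\section{Stability of the Spectral Gaps}
\numberwithin{equation}{section}
\setcounter{equation}{0}

The constant $\sqrt3/2$ enters through the following general lemma, which
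compares a unitary propagator with its first Dyson approximation.

\begin{lemma}\label{dyson}
Let $H(t)$, $0\le t\le\pi$, be a strongly continuous family of self-adjoint
operators with $\|H(t)\|\le v\le\sqrt3/2$. Let $U(t)$ be the unitary solution
of $U'=iHU$, $U(0)=I$, and put $m=\int_0^\pi H(t)\,dt$. Then
\begin{equation*}
\re\bigl[(I-im)U(\pi)\bigr]\ge(\pi-2)\Bigl(\frac34-v^2\Bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Fix a unit vector $x$ and set $y=U(\pi)x$, $r=\re\langle x,y\rangle$, and
\begin{equation*}
f(t)=\cos(t/2)\,x-\sin(t/2)\,y,\qquad w(t)=U(t)^*f(t).
\end{equation*}
Then $w(0)=x$ and $w(\pi)=-x$. Expanding $w$ in the orthogonal basis $e^{ikt}$,
$k$ odd, of $L^2(0,\pi)$ gives Wirtinger's inequality
$\int_0^\pi\|w\|^2\le\int_0^\pi\|w'\|^2$. Since $w'=U^*(f'-iHf)$, it follows
that
\begin{equation*}
\int_0^\pi\|f\|^2dt\le\int_0^\pi
\Bigl(\|f'\|^2+v^2\|f\|^2-2\re\langle iHf,f'\rangle\Bigr)dt .
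\end{equation*}
Here $\|f\|^2=1-r\sin t$ and $\|f'\|^2=(1+r\sin t)/4$. Because $iH$ is
skew-adjoint, we also have $-2\re\langle iHf,f'\rangle=\re\langle
iHx,y\rangle$. Therefore
\begin{equation*}
\re\langle imx,y\rangle\ge(1-v^2)(\pi-2r)-\frac{\pi+2r}{4}
=\Bigl(\frac34-v^2\Bigr)(\pi-2r)-r .
\end{equation*}
The claim follows, since
$\re\langle(I-im)U(\pi)x,x\rangle=r+\re\langle imx,y\rangle$ and $r\le1$.
\end{proof}

We collect the assumptions of Theorem \ref{thm2}.

\begin{hypothesis}\label{h1}
The operator $A$ is self-adjoint with $\spec(A)\subset\bbZ$, and
$\sigma=\spec(A)\cap2\bbZ$. The operator $V$ is self-adjoint,
$v=\|V\|<\sqrt3/2$, and $E_nVE_n=0$ for all $n\in\bbZ$.
\end{hypothesis}

Put $J=P-P^\perp$, so that $J=e^{i\pi A}$, and introduce
\begin{equation}\label{defX}
V(t)=e^{-itA}Ve^{itA},\qquad X=-\frac12\int_0^\pi V(t)\,dt,\qquad
K_1=(I+2iX)J .
\end{equation}
The operator $X$ is self-adjoint and $\|X\|\le\pi v/2$. We have
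$E_mV(t)E_n=e^{-it(m-n)}E_mVE_n$. Hence $\int_{-\pi}^{\pi}V(t)\,dt=0$, and
\begin{equation*}
E_mXE_n=\begin{cases} i\,E_mVE_n/(m-n)&\text{if $m-n$ is odd},\\
0&\text{if $m-n$ is even}.\end{cases}
\end{equation*}
Thus $JXJ=-X$, the operator $K_1$ is self-adjoint, and $K_1^2=I+4X^2$.
Comparison of the blocks with \eqref{P1} shows that $K_1=2P_1-I$.

The next theorem contains Theorem \ref{thm2}\,(i).

\begin{theorem}\label{gaps}
Assume Hypothesis \ref{h1} and put $\eta=(\pi-2)(3/4-v^2)$. Then
\begin{equation}\label{accretive}
\re(K_1\cos\pi B)\ge\eta>0 .
\end{equation}
The operator $\cos\pi B$ has a bounded inverse,
$\spec(B)\subset\cO_{1/2}(\spec(A))$, and
\begin{equation}\label{signcos}
Q-Q^\perp=\sgn(\cos\pi B).
\end{equation}
\end{theorem}

\begin{proof}
The function $U(t)=e^{-itA}e^{itB}$ satisfies $U'(t)=iV(t)U(t)$ and
$U(\pm\pi)=Je^{\pm i\pi B}$. Apply Lemma \ref{dyson} to $H(t)=V(t)$, with
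propagator $U(t)$, and to $H(t)=-V(-t)$, with propagator $U(-t)$. In both cases
$m=-2X$, because $V(t)$ has mean zero on $[-\pi,\pi]$. This gives
$\re(K_1e^{\pm i\pi B})\ge\eta$, and \eqref{accretive} is the mean of these two
inequalities.

By \eqref{accretive}, $\|K_1\|\,\|(\cos\pi B)x\|\ge\eta\|x\|$ for all $x$. So
the self-adjoint operator $\cos\pi B$ has a bounded inverse, and no point
$n+1/2$, $n\in\bbZ$, lies in $\spec(B)$. The same is true of $A+\zeta V$ for
$0\le\zeta\le1$. Hence the spectral projection of $A+\zeta V$ for the interval
$(n-1/2,n+1/2)$ is norm continuous in $\zeta$. If $n\notin\spec(A)$, this
projection vanishes for $\zeta=0$ and therefore for $\zeta=1$. This proves the
spectral inclusion. It also shows that $Q=\EE_B(\cO_{1/2}(2\bbZ))$, which is
\eqref{signcos}.
\end{proof}

The restriction on $v$ is needed. We recall the example of \cite{KMM} in a form
that will be used again below.

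\begin{example}[{\cite[Example 1.5]{KMM}}]\label{ex:closing}
Let $s_1,s_2,s_3$ be the Pauli matrices. On $\bbC^2\otimes\bbC^2$ take
\begin{equation*}
A=\frac32-s_3\otimes I-\frac12\,I\otimes s_3,\qquad
V=\frac{\sqrt3}{2}\,I\otimes s_1 .
\end{equation*}
Then $\spec(A)=\{0,1,2,3\}$, $J=I\otimes s_3$, and $V$ is off-diagonal. Since
$\spec(B)=\{-1/2,3/2,7/2\}$, we have $Q=0$.
\end{example}

\section{Rotation of the Spectral Subspaces}

We first convert \eqref{accretive} into a statement about involutions, by a
standard argument with the Lyapunov equation.

\begin{proposition}\label{lyapunov}
Let $F$ and $G$ be bounded self-adjoint operators, with $F$ boundedly
invertible. If $\re(GF)\ge\eta>0$, then $\re(G\sgn F)\ge\eta/\|F\|$.
\end{proposition}

\begin{proof}
Let $F_\pm$ and $G_\pm$ be the compressions of $\pm F$ and $\pm G$ to the
eigenspaces of $\sgn F$ for the eigenvalues $\pm1$. Then $F_\pm$ is positive
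and invertible, $G_\pm F_\pm+F_\pm G_\pm\ge2\eta$, and
$\re(G\sgn F)=G_+\oplus G_-$. Finally,
\begin{equation*}
G_\pm=\int_0^\infty e^{-sF_\pm}(G_\pm F_\pm+F_\pm G_\pm)e^{-sF_\pm}\,ds
\ge\eta F_\pm^{-1}\ge\frac{\eta}{\|F\|}.\qedhere
\end{equation*}
\end{proof}

The next lemma gives a first bound on the angle. It also bounds the first-order
rotation $X$ in terms of the exact rotation $\Psi$.

\begin{lemma}\label{comparison}
Let $J$ and $K$ be involutions. Let $X$ be a self-adjoint operator such that
$JXJ=-X$, $\|X\|\le\alpha$, and
\begin{equation}\label{key}
\re\bigl[(I+2iX)JK\bigr]\ge\eta\quad\text{for some }\eta>0 .
\end{equation}
Put $\omega=\frac\pi4+\frac12\arctan2\alpha$. Then $KJ=e^{2i\Psi}$ with a
self-adjoint $\Psi$ such that
\begin{equation*}
\|\Psi\|<\omega,\qquad J\Psi J=-\Psi,\qquad\|K-J\|=2\sin\|\Psi\| .
\end{equation*}
Moreover,
\begin{equation}\label{XPsi}
-\alpha-\cot(\omega+\Psi)\le X\le\alpha+\cot(\omega-\Psi).
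\end{equation}
\end{lemma}

\begin{proof}
The operator $Z=KJ$ is unitary, and $JZJ=JK=Z^*$. Let $e^{2i\psi}\in\spec(Z)$
with $|\psi|\le\pi/2$. Testing \eqref{key} on approximate eigenvectors gives
\begin{equation*}
\cos2\psi+2\alpha|\sin2\psi|\ge\eta .
\end{equation*}
Hence $\cos(2|\psi|-\arctan2\alpha)>0$, that is, $|\psi|<\omega<\pi/2$. So we
can define $\Psi=(2i)^{-1}\log Z$ with the principal branch of the logarithm.
It has the first two properties stated. The third follows from
$\|K-J\|=\|Z-I\|$.

Put $T=\tan\Psi$ and $\tau=\tan\omega$. Then $\|T\|<\tau$,
$\tau-\tau^{-1}=4\alpha$, and $Z^*=(I-iT)(I+iT)^{-1}$. Multiplying \eqref{key}
by $I-iT$ on the left and by $I+iT$ on the right, we obtain
\begin{equation*}
0\le\re\bigl[(I-iT)(I+2iX)(I-iT)\bigr]=I-T^2+2(XT+TX).
\end{equation*}
In terms of $G=\alpha-X\ge0$ this reads
\begin{equation*}
2(GT+TG)\le I+4\alpha T-T^2=\tau^{-1}(\tau-T)(I+\tau T).
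\end{equation*}
Consequently,
\begin{align*}
(\tau-T)G(\tau-T)&=(\tau+T)G(\tau+T)-2\tau(GT+TG)\\
&\ge-(\tau-T)(I+\tau T).
\end{align*}
Thus $G\ge-(I+\tau T)(\tau-T)^{-1}=-\cot(\omega-\Psi)$, which is the upper
bound in \eqref{XPsi}. Conjugation by $J$ gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}\,(ii)]
Let $K=Q-Q^\perp$. Theorem \ref{gaps} and Proposition \ref{lyapunov}, with
$F=\cos\pi B$ and $G=K_1$, give $\re(K_1K)\ge\eta$. This is \eqref{key}. Since
$K-J=2(Q-P)$, Lemma \ref{comparison} with $\alpha=\pi v/2$ yields the bound on
$\theta$.

Now apply Proposition \ref{lyapunov} with $F=K_1$ and $G=K$. As
$\sgn K_1=2Q_1-I$, we get
\begin{equation*}
(Q-Q_1)^2=\frac12\bigl(I-\re(K\sgn K_1)\bigr)
\le\frac12\Bigl(1-\frac{\eta}{\|K_1\|}\Bigr).
\end{equation*}
Hence $\|Q-Q_1\|<\sin(\pi/4)$.
\end{proof}

We prove the two parts of Theorem \ref{thm1} together, in four steps. From now
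on we fix the numbers
\begin{equation*}
\alpha=\frac{\sqrt3\pi}{4}=1.360\ldots,\quad
\omega=\frac\pi4+\frac12\arctan2\alpha=1.394\ldots,\quad
\kappa=\omega-\alpha>0,
\end{equation*}
and $c_0=1+(1+\pi)/\kappa$. The first three steps use only the following
assumptions.

\begin{hypothesis}\label{h2}
The operator $A$ is self-adjoint, $V$ and $X$ are bounded and self-adjoint,
$B=A+V$, and $v=\|V\|$. The involutions $J$ and $K$ commute with $A$ and with
$B$, respectively. Furthermore, $JVJ=-V$, $JXJ=-X$, $\|X\|\le\alpha$,
inequality \eqref{key} holds, and the functions $V(t)=e^{-itA}Ve^{itA}$ and
$X(t)=e^{-itA}Xe^{itA}$ satisfy $X'(t)=V(t)$.
\end{hypothesis}

Under this hypothesis, let $\Psi$ be given by Lemma \ref{comparison} and put
$\theta=\|\Psi\|$, so that $\theta<\omega$. For $|\beta|\le\theta$ define
\begin{equation*}
N_\beta=\cos(\beta-\Psi)+(\beta-X)\sin(\beta-\Psi).
\end{equation*}

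\textbf{1.} We begin by constructing the corrected tangent. Formally it is the
inverse of $\cot(\beta-\Psi)+\beta-X$.

\begin{lemma}\label{invertible}
Assume Hypothesis \ref{h2} and let $|\beta|\le\theta$. Then $N_\beta$ is
invertible and $\|N_\beta^{-1}\|\le c_0$. The operator
\begin{equation*}
\Lambda_\beta=\sin(\beta-\Psi)\,N_\beta^{-1}
\end{equation*}
is self-adjoint, $\|\Lambda_\beta\|\le2c_0\theta$, and
$J\Lambda_\beta J=-\Lambda_{-\beta}$. Finally, $\Lambda_\theta\ge0$, and there
are unit vectors $x_n$ with $\Lambda_\theta x_n\to0$.
\end{lemma}

\begin{proof}
Write $s=\sin(\beta-\Psi)$, $c=\cos(\beta-\Psi)$, and $Y=\beta-X$. Then
$N_\beta=c+Ys$ and $\|Y\|<\pi$. Split $x\in\fH$ as $x=x_-+x_+$, where
$x_-=\EE_\Psi((-\infty,\beta])x$. The mixed terms cancel in
\begin{equation}\label{split}
\begin{split}
\re\langle N_\beta x,s(x_--x_+)\rangle
={}&\langle csx_-,x_-\rangle+\langle Ysx_-,sx_-\rangle\\
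&-\langle csx_+,x_+\rangle-\langle Ysx_+,sx_+\rangle .
\end{split}
\end{equation}
By \eqref{XPsi},
\begin{equation*}
Y\ge\beta-\alpha-\cot(\omega-\Psi),\qquad
-Y\ge-\beta-\alpha-\cot(\omega+\Psi).
\end{equation*}
The function $u\mapsto u+\cot u$ decreases on $(0,\pi)$. Therefore, for
$\psi\in\spec(\Psi)$,
\begin{align*}
\cot(\beta-\psi)+\beta-\alpha-\cot(\omega-\psi)&\ge\kappa
\quad\text{if }\psi<\beta,\\
\cot(\psi-\beta)-\beta-\alpha-\cot(\omega+\psi)&\ge\kappa
\quad\text{if }\psi>\beta .
\end{align*}
Multiply these inequalities by $\sin^2(\beta-\psi)$. The first then extends to
$\psi=\beta$, where both sides vanish. Now \eqref{split} and the spectral
theorem give
\begin{equation}\label{definite}
\re\langle N_\beta x,s(x_--x_+)\rangle\ge\kappa\|sx\|^2 .
\end{equation}
Since $\|s(x_--x_+)\|=\|sx\|$, we conclude that
$\|sx\|\le\kappa^{-1}\|N_\beta x\|$. Also $\|cx\|\le\|N_\beta x\|+\pi\|sx\|$.
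Hence
\begin{equation*}
\|x\|\le\|sx\|+\|cx\|\le c_0\|N_\beta x\| .
\end{equation*}

So $N_\beta$ is injective and has closed range. To see that it is onto, suppose
that $N_\beta^*y=cy+sYy=0$ and put $x=sy-cYy$. Then
\begin{equation*}
sx=s^2y+c^2y=y,\qquad cx=-s^2Yy-c^2Yy=-Yy .
\end{equation*}
Thus $N_\beta x=0$, which forces $x=0$ and $y=0$. This proves the first claim.

The operator $\Lambda_\beta$ is self-adjoint because
$N_\beta^*\Lambda_\beta N_\beta=cs+sYs$ is. The norm bound follows from
$\|s\|\le2\theta$. Since $J$ anticommutes with $\Psi$ and $X$, we have
$JN_\beta J=N_{-\beta}$ and $J\Lambda_\beta J=-\Lambda_{-\beta}$.

Now let $\beta=\theta$. Then $x_+=0$, and \eqref{definite} shows that
$\Lambda_\theta\ge0$. The spectrum of $\Psi$ is symmetric about $0$, so it
contains $\theta$. Choose unit vectors $x_n$ with $(\Psi-\theta)x_n\to0$. Then
$sx_n\to0$ and $x_n-N_\theta x_n\to0$. Hence
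$\Lambda_\theta x_n=\Lambda_\theta(x_n-N_\theta x_n)+sx_n\to0$.
\end{proof}

\textbf{2.} Next we follow $\Lambda_\beta$ along the unperturbed evolution,
while $\beta$ moves from $\theta$ to $-\theta$. Put $\gamma=2\theta/\pi$. For
$0\le t\le\pi$ let
\begin{equation*}
\beta(t)=\theta-\gamma t,\qquad
\Lambda(t)=e^{-itA}\Lambda_{\beta(t)}e^{itA},\qquad Y(t)=\beta(t)-X(t).
\end{equation*}

\begin{lemma}\label{monotone}
Assume Hypothesis \ref{h2}. Then $\Lambda(t)$ is strongly continuously
differentiable, and
\begin{equation}\label{derivative}
\Lambda'(t)=-L(t)^*\bigl(\gamma+V(t)\bigr)L(t),\quad\text{where}\quad
L(t)=I-Y(t)\Lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
Let $U(t)=e^{-itA}e^{itB}$. Since $K$ commutes with $B$, the function
$K(t)=e^{-itA}Ke^{itA}$ equals $U(t)KU(t)^*$. Hence
$K'(t)=i\bigl(V(t)K(t)-K(t)V(t)\bigr)$. Put
\begin{equation*}
M(t)=\gamma+V(t),\qquad W(t)=e^{-2i\beta(t)}K(t)J .
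\end{equation*}
As $J$ anticommutes with $V(t)$, we find
\begin{equation*}
W'=i(MW+WM),\qquad Y'=-M .
\end{equation*}
Introduce $a=(I+W)/2$, $b=(I-W)/(2i)$, and $D=a+Yb$. The last two equations
give
\begin{equation*}
a'=Mb+iaM,\qquad b'=-Ma+ibM,\qquad D'=-YMa+iDM .
\end{equation*}
We have $W=e^{-itA}e^{-2i(\beta-\Psi)}e^{itA}$, and so
\begin{equation*}
b=e^{-itA}\sin(\beta-\Psi)\,e^{-i(\beta-\Psi)}e^{itA},\qquad
D=e^{-itA}N_\beta\,e^{-i(\beta-\Psi)}e^{itA}.
\end{equation*}
By Lemma \ref{invertible}, $D(t)^{-1}$ exists and is uniformly bounded. It is
therefore strongly continuously differentiable. Moreover, $\Lambda=bD^{-1}$ and
$L=aD^{-1}$. Thus
\begin{align*}
\Lambda'&=b'D^{-1}-bD^{-1}D'D^{-1}\\
&=-ML+ibMD^{-1}+\Lambda YML-ibMD^{-1}=-(I-\Lambda Y)ML .
\end{align*}
This is \eqref{derivative}, because $\Lambda$ and $Y$ are self-adjoint.
\end{proof}

\textbf{3.} We now compare the two ends of the path $\Lambda(t)$. This gives an
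estimate in which $A$ enters only through the distance between $e^{i\pi A}$ and
$J$.

\begin{theorem}\label{abstract}
Assume Hypothesis \ref{h2}. Put $S=Je^{i\pi A}$ and $\delta=\|S-I\|$. If
$\delta\le(10\pi c_0)^{-1}$, then
\begin{equation*}
(1-4c_0\delta^2)\,\theta\le\frac{\pi v}{2}.
\end{equation*}
\end{theorem}

\begin{proof}
There is nothing to prove unless $\theta>\pi v/2$, that is, $\gamma>v$. In that
case $\Lambda(t)$ is nonincreasing by Lemma \ref{monotone}. Its end values are
\begin{equation*}
\Lambda(0)=\Lambda_\theta,\qquad
\Lambda(\pi)=S^*J\Lambda_{-\theta}JS=-S^*\Lambda_\theta S .
\end{equation*}
Let $x_n$ be the vectors from Lemma \ref{invertible} and put
\begin{equation*}
\Delta_n=\bigl\langle(\Lambda(0)-\Lambda(\pi))x_n,x_n\bigr\rangle
=\|\Lambda_\theta^{1/2}x_n\|^2+\|\Lambda_\theta^{1/2}Sx_n\|^2 .
\end{equation*}
Since $\Lambda_\theta^{1/2}x_n\to0$ and $\|Sx_n-x_n\|\le\delta$,
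\begin{equation}\label{upper}
\limsup_{n\to\infty}\Delta_n\le\|\Lambda_\theta\|\,\delta^2
\le2c_0\theta\delta^2 .
\end{equation}

The operator $\Lambda(0)-\Lambda(t)$ lies between $0$ and
$\Lambda(0)-\Lambda(\pi)$, and its norm is at most $4c_0\theta$. Hence
$\|(\Lambda(0)-\Lambda(t))x_n\|^2\le4c_0\theta\Delta_n$. Together with
\eqref{upper}, $\Lambda(0)x_n\to0$, and $\theta<\sqrt2$, this yields
\begin{equation*}
\limsup_{n\to\infty}\ \sup_{0\le t\le\pi}\|\Lambda(t)x_n\|
\le\sqrt8\,c_0\theta\delta\le4c_0\delta\le\frac{2}{5\pi}.
\end{equation*}
As $\|Y(t)\|<\pi$, for large $n$ we have $\|L(t)x_n\|\ge1/2$ on all of
$[0,\pi]$. Integrating \eqref{derivative}, we obtain for such $n$
\begin{equation*}
\Delta_n\ge(\gamma-v)\int_0^\pi\|L(t)x_n\|^2dt\ge\frac{\pi(\gamma-v)}{4}
=\frac12\Bigl(\theta-\frac{\pi v}{2}\Bigr).
\end{equation*}
Comparison with \eqref{upper} finishes the proof.
\end{proof}

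\textbf{4.} It remains to verify Hypothesis \ref{h2} in the two situations of
Theorem \ref{thm1}. In both we take $J=P-P^\perp$, so that off-diagonality
means $JVJ=-V$.

\begin{proof}[Proof of Theorem \ref{thm1}]
(i) Hypothesis \ref{h1} holds. Take $K=Q-Q^\perp$ and take $X$ from
\eqref{defX}. We know that $JXJ=-X$ and $\|X\|\le\pi v/2<\alpha$. Inequality
\eqref{key} was established in the proof of Theorem \ref{thm2}\,(ii). Since
$V(t+\pi)=JV(t)J=-V(t)$, the function
$X(t)=-\frac12\int_t^{t+\pi}V(s)\,ds$ has derivative $V(t)$. So Hypothesis
\ref{h2} holds. Here $S=I$ and $\|\Psi\|=\arcsin\|P-Q\|$. Theorem
\ref{abstract} with $\delta=0$ gives \eqref{main}.

(ii) The constants implied by $O(\eps)$ below are absolute. Let $A_0$ be the
function of $A$ obtained by rounding to the nearest integer. Then
$\|A-A_0\|\le\eps$ and $J=e^{-i\pi A_0}$. Hence $S=e^{i\pi(A-A_0)}$ and
$\delta\le\pi\eps$.

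For small $\eps$ the map $\Phi(T)=T+S^*TS$ on the bounded operators is
invertible, because $\|\Phi(T)-2T\|\le2\delta\|T\|$. It commutes with taking
adjoints and with conjugation by $J$ and by $e^{itA}$. Therefore
\begin{equation*}
X=-\Phi^{-1}\Bigl(\int_0^\pi V(t)\,dt\Bigr)
\end{equation*}
is self-adjoint and $JXJ=-X$. From $V(t+\pi)=-S^*V(t)S$ we get
\begin{equation*}
\Phi\bigl(X(t)-X\bigr)=\int_0^t\bigl(V(s)-V(s+\pi)\bigr)ds
=\Phi\Bigl(\int_0^tV(s)\,ds\Bigr).
\end{equation*}
Thus $X'(t)=V(t)$.

The pair $A_0$, $V$ satisfies Hypothesis \ref{h1}. Let $X_0$ be the operator
that \eqref{defX} assigns to this pair. By Duhamel's formula,
$\|e^{itA}-e^{itA_0}\|$ and $\|e^{itB}-e^{it(A_0+V)}\|$ are at most $\eps|t|$.
Hence
\begin{equation*}
\|X-X_0\|=O(\eps),\qquad\|\cos\pi B-\cos\pi(A_0+V)\|=O(\eps).
\end{equation*}
Theorem \ref{gaps} for the pair $A_0$, $V$ now gives
\begin{equation*}
\re\bigl[(I+2iX)J\cos\pi B\bigr]\ge(\pi-2)\Bigl(\frac34-c^2\Bigr)-O(\eps).
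\end{equation*}
We also have $\|X\|\le\pi c/2+O(\eps)$.

Choose $\eps_0$, depending only on $c$, so small that for $\eps\le\eps_0$ the
right-hand side of the last display is positive, $\|X\|\le\alpha$, and
$\pi\eps\le(10\pi c_0)^{-1}$. Then $\cos\pi B$ has a bounded inverse. By
Proposition \ref{lyapunov}, inequality \eqref{key} holds for
\begin{equation*}
K=\sgn(\cos\pi B)=2\,\EE_B\bigl(\cO_{1/2}(2\bbZ)\bigr)-I .
\end{equation*}
So Hypothesis \ref{h2} is satisfied. Since $4c_0\delta^2\le1/2$, Theorem
\ref{abstract} gives the claim with $C=8\pi^2c_0$.
\end{proof}

\begin{remark}
If $\theta<\pi/2$, then $\Ran Q$ is the graph of an operator from $\Ran P$ to
$\Ran P^\perp$ of norm $\tan\theta$, and this operator solves the Riccati
equation associated with $B$ (see \cite{KMMRiccati}, \cite{AM}). Under
\eqref{threshold} and \eqref{lattice}, that equation therefore has a solution of
norm at most $\tan(\pi\|V\|/(2d))<4.69$. The solution stays bounded as the gaps
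close.
\end{remark}

We finish with two examples which show that Theorem \ref{thm1}\,(i) and the
first bound of Theorem \ref{thm2}\,(ii) are optimal.

\begin{example}\label{ex:sharp}
Let $\fH=L^2(\bbR/2\pi\bbZ)$ and $A=-i\,d/dx$, so that $J$ is the translation
by $\pi$. For $0<v<\sqrt3/2$ let $\varphi$ be the triangular wave
$\varphi(x)=v(|x|-\pi/2)$, $|x|\le\pi$, and let $V$ be multiplication by
$\varphi'$. Then $\|V\|=v$. Since $\varphi(x+\pi)=-\varphi(x)$, the operator
$V$ is off-diagonal. From $B=e^{-i\varphi}Ae^{i\varphi}$ we obtain
\begin{equation*}
Q-Q^\perp=e^{-i\varphi}Je^{i\varphi}=e^{-2i\varphi}J .
\end{equation*}
Hence $\|P-Q\|=\max|\sin\varphi|=\sin(\pi v/2)$, and \eqref{main} is an
equality.

To obtain finite matrices, put $\Pi_n=\EE_A([-n,n])$ and $B_n=A+\Pi_nV\Pi_n$.
The Dyson series shows that $\cos\pi B_n\to\cos\pi B$ strongly. By
\eqref{accretive} the inverses of these operators are uniformly bounded. So, by
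\eqref{signcos}, the projections $Q^{(n)}=\EE_{B_n}(\cO_{1/2}(\sigma))$
converge strongly to $Q$, and $\liminf\|P-Q^{(n)}\|\ge\sin(\pi v/2)$. The
finite-dimensional subspace $\Ran\Pi_n$ reduces $A$ and $B_n$, and
$P-Q^{(n)}$ vanishes on its orthogonal complement.
\end{example}

\begin{example}\label{ex:quarter}
Let $A$ be as in Example \ref{ex:closing}. For small $g>0$ put
\begin{equation*}
V=a\,I\otimes s_1+g\,s_2\otimes s_2,\qquad a=\sqrt{3/4-2g^2}.
\end{equation*}
The two summands anticommute with each other and with $J$. So $V$ is
off-diagonal and $\|V\|^2=3/4-g^2$. With $\rho=\sqrt{1-2g^2}$ and the
involution $R=\rho^{-1}I\otimes(s_3/2-as_1)$ we have
\begin{equation*}
B-\frac32=-s_3\otimes I-\rho R+g\,s_2\otimes s_2 .
\end{equation*}
The two-dimensional subspace $\mathfrak L$ on which $s_3\otimes I=-R$ reduces
$B$, $R$, and $s_2\otimes s_2$. On this subspace
\begin{equation*}
B-\frac32=(1-\rho)R+g\,s_2\otimes s_2\quad\text{and}\quad
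Q-Q^\perp=\sgn\Bigl(B-\frac32\Bigr).
\end{equation*}
Since $1-\rho=O(g^2)$, it follows that $Q-Q^\perp=s_2\otimes s_2+O(g)$ on
$\mathfrak L$. On the other hand, \eqref{P1} gives
$2P_1-I=I\otimes(s_3-2as_1)+O(g)$, so that $2Q_1-I=R+O(g)$. The involutions $R$
and $s_2\otimes s_2$ anticommute. Therefore
$\|(Q-Q_1)x\|=\sqrt2/2+O(g)$ for every unit vector $x\in\mathfrak L$, and the
maximal angle between $\Ran Q$ and $\Ran Q_1$ tends to $\pi/4$ as $g\to0$.
\end{example}

\end{document}
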